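# The strong Novikov conjecture for low degree cohomology with twisted coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a unimodular, second countable, locally compact group. We prove that the index of an elliptic operator on a proper cocompact $G$-manifold has infinite order in $K_*(C^*_{\max}G)$ whenever it is detected by a class $\int_Y c_1\cup\dots\cup c_k$. Here $Y$ is any probability measure preserving $G$-space, $c_j\in H^{\le 2}(G;L^{p_j}(Y))$, and $\sum 1/p_j\le 1$. This includes inner products of classes of degree at most two with coefficients in arbitrary unitary representations. The same holds for the reduced algebra if $G$ is exact. We deduce the Novikov conjecture for fundamental groups of closed oriented aspherical 4-manifolds with $b_1=0$, and for orientable 3-dimensional Poincaré duality groups without property (T).

## 1. Introduction

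### 1.1 Previous results

For a discrete group $\Gamma$, let $\Lambda^*(\Gamma)$ be the subring of $H^*(\Gamma;\mathbb R)$ generated in degrees at most two.

* Connes–Gromov–Moscovici [CGM] and Mathai [M] proved the Novikov conjecture for the classes in $\Lambda^*(\Gamma)$.
* Hanke and Schick [HS] proved that a class in $K_*(B\Gamma)$ detected by $\Lambda^*(\Gamma)$ has an image of infinite order in $K_*(C^*_{\max}\Gamma)$.
* Antonini, Buss, Engel and Siebenand [ABES] replaced $C^*_{\max}\Gamma$ by the group algebra of any exact correspondence crossed product functor, for finitely presented $\Gamma$.
* Fukumoto [F, Theorem A] considered a unimodular locally compact group $G$ acting properly and cocompactly on a connected manifold $X$ with $H_1(X;\mathbb Z)=0$. His theorem states that the maximal and reduced indices of an elliptic operator are nonzero if the operator pairs nontrivially with a sum of $G$-line bundles whose Chern classes vanish in $H^2(X;\mathbb R)$.
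* A recent preprint of OpenAI [OA] constructs a finitely generated group for which a class detected in degree two is killed by reduced assembly.

The positive results in this list all concern classes with trivial coefficients. We allow the classes of degree at most two to have nontrivial, possibly infinite-dimensional, coefficients.

### 1.2 New results

Throughout, $G$ is unimodular, second countable and locally compact, and $H^*(G;-)$ is continuous cohomology.

**Definition.** Let $G$ act on a standard probability space $Y$, preserving the measure. Let $1\le p_j<\infty$ with $\sum_{j=1}^k1/p_j\le1$, and let $c_j\in H^{d_j}(G;L^{p_j}(Y;\mathbb R))$ with $d_j\le 2$. We call
$$\int_Y c_1\cup\dots\cup c_k\ \in H^{d_1+\dots+d_k}(G;\mathbb R)$$
a *moment class*. Let $\mathrm{Mom}^*(G)$ be the linear span of all moment classes.

The condition on the exponents is just the Hölder condition that makes the integral defined.

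**Proposition 1.** *The space $\mathrm{Mom}^*(G)$ contains the subalgebra $\mathcal R^*(G)\subset H^*(G;\mathbb R)$ generated by:*

1. *$H^{\le2}(G;\mathbb R)$;*
2. *the inner products $\langle a\cup b\rangle$, where $a,b\in H^{\le2}(G;\mathcal H)$ and $\mathcal H$ is any orthogonal Hilbert space representation;*
3. *the classes $T(a_1\cup\dots\cup a_k)$, where $a_j\in H^{\le2}(G;V_j)$, the $V_j$ are finite-dimensional orthogonal representations, and $T$ is an invariant multilinear form.*

Let $G$ act properly, cocompactly and isometrically on a Riemannian manifold $X$ of positive dimension. Assume that $X$ is connected or that $G$ is discrete. Choose $\chi\ge0$ with $\sqrt\chi\in C_c^\infty(X)$ and $\int_G\chi_g\,dg=1$, where $\chi_g(x)=\chi(g^{-1}x)$. The van Est map
$$\Phi(c)=\int_{G^{n+1}}c(g_0,\dots,g_n)\,\chi_{g_0}\,d\chi_{g_1}\wedge\dots\wedge d\chi_{g_n}\;dg_0\cdots dg_n$$
induces a ring homomorphism from $H^*(G;\mathbb R)$ to the cohomology of invariant forms on $X$.

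Let $D$ be either an equivariant spin$^c$ Dirac operator twisted by a graded $G$-bundle $E$, or a properly supported invariant elliptic operator of order zero. In the two cases put, respectively,
$$\langle c,D\rangle=\int_X\chi\,\mathrm{Td}(X)\,\mathrm{ch}(E)\,\Phi(c),\qquad \langle c,D\rangle=\int_{T^*X}\chi\,\mathrm{Td}(T_{\mathbb C}X)\,\mathrm{ch}(\sigma_D)\,\Phi(c).$$
Write $\operatorname{Ind}D$ for the image of $[D]$ under the assembly map.

**Theorem A.** *If $\langle c,D\rangle\ne0$ for some $c\in\mathrm{Mom}^*(G)$, then $\operatorname{Ind}D$ has infinite order in:*

1. *$K_*(C^*_{\max}G)$, for every $G$;*
2. *$K_*(C^*_rG)$, if $G$ is exact;*
3. *$K_*(\mathbb C\rtimes_{\rm ex}G)$, if $G$ is discrete and $\rtimes_{\rm ex}$ is any exact correspondence crossed product functor.*

**Corollary B.** *Let $\Gamma$ be any countable group and let $c\in\mathrm{Mom}^*(\Gamma)$. If $h\in K_*(B\Gamma)$ and $\langle c,\mathrm{ch}\,h\rangle\ne0$, then the image of $h$ has infinite order in each group listed in Theorem A. The higher signature associated with $c$ is an oriented homotopy invariant. The higher $\hat A$-genus associated with $c$ vanishes on closed spin manifolds of positive scalar curvature.*

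**Corollary C.** *Let $\Gamma$ be a finite product of groups of the following kinds:*

1. *fundamental groups of closed oriented aspherical 4-manifolds with $b_1=0$;*
2. *orientable 3-dimensional Poincaré duality groups without property (T).*

*Then $\mathcal R^*(\Gamma)=H^*(\Gamma;\mathbb R)$. Hence $K_*(B\Gamma)\to K_*(C^*_{\max}\Gamma)$ is rationally injective, and $\Gamma$ satisfies the Novikov conjecture.*

To my knowledge, both corollaries are new even for the classical Novikov conjecture. The inclusion $\Lambda^*\subset\mathcal R^*$ can be strict. For the aspherical homology 4-spheres of [RT], the ring $\Lambda^*$ is $H^0$, while $\mathcal R^*$ also contains the top class. I do not claim that every class of degree three or four is a moment class.

Already for trivial coefficients, Corollary B removes finite presentation from [ABES]. Theorem A makes no assumption on $H_1(X)$. It contains the maximal form of Fukumoto's theorem, and the reduced form for exact groups. In §7.3 we show that, granting [OA], the unrestricted reduced form of his theorem is false. So some hypothesis is needed in part 2.

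### 1.3 Method

Scaling a 2-cocycle and expanding a trace in the scaling parameter goes back to Gromov [Gr] and Mathai [M]. Hanke and Schick use the resulting almost flat bundles to show that the twisted index vanishes for small parameters.

An $L^p(Y)$-valued cocycle is a random magnetic field. It is usually unbounded, so no rescaling makes it almost flat. We replace the vanishing statement by an estimate, uniform over all invariant random fields (§4). It bounds the twisted trace by the expectation of an arbitrarily high power of the truncated field strength. In §5 we identify a mixed Taylor coefficient of this trace with the pairing against a moment class. Comparing the two gives the theorem.

## 2. Cocycles and kernels

### 2.1 Cocycles

We compute cohomology using continuous, equivariant, alternating functions on $G^{n+1}$, with the homogeneous differential $\delta$.

An alternating cocycle has the form $a(g_0,\dots,g_n)=a[g_1-g_0,\dots,g_n-g_0]$, where $a[\,\cdot\,]$ is an alternating multilinear form on formal combinations of group elements with coefficient sum zero. For cocycles with values in a commutative algebra, define $a\wedge b$ by antisymmetrising the product of these forms. Antisymmetrisation always means the signed average. For $\omega$ of degree 2 and $c$ of degree $n$,
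$$\tbinom{n+2}2(\omega\wedge c)(g_0,\dots,g_{n+2})=\!\!\sum_{1\le a<b\le n+2}\!\!(-1)^{a+b-1}\omega(g_0,g_a,g_b)\,c(g_0,\dots,\hat g_a,\dots,\hat g_b,\dots,g_{n+2}).\tag{1}$$

The cocycle $a\wedge b$ is the alternation of $a\cup b$, so it represents the cup product. To see this, treat $g_0,\dots,g_r$ as a basis of $\mathbb R^{r+1}$. The cup product is the value of $a[\cdot]\otimes b[\cdot]$ on $u=\bigotimes_{j=1}^r(g_j-g_{j-1})$. The sign representation of $S_{r+1}$ occurs exactly once in $(\mathbb R^{r+1})^{\otimes r}$, since only tuples of distinct indices contribute. It is spanned by the antisymmetrisation of $u$. The two averaging operators commute, so alternating $u$ over $S_{r+1}$ gives its antisymmetrisation.

For an alternating 2-cocycle $\xi$, define the *flux*
$$F^n_\xi(g_0,\dots,g_n)=\sum_{j=0}^n\xi(o,g_j,g_{j+1}),\qquad g_{n+1}=g_0.$$
It is independent of $o\in G$ and cyclically invariant. Deleting $g_j$ decreases it by $\xi(g_{j-1},g_j,g_{j+1})$.

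Let $\mathcal Z$ be the Fréchet space of all continuous alternating $\xi:G^3\to\mathbb R$ with $\delta\xi=0$, not assumed invariant. The group $G$ acts on it by left translation. For compact $K\subset G$ put
$$\|\xi\|_K=\sup_{K^3}|\xi|,\qquad |\xi|_K=\min(1,\|\xi\|_K).$$

**Lemma 2.** *Every class in $H^2(G;L^p(Y))$, $1\le p<\infty$, has a representative $\omega$ given by a measurable map $Y\to\mathcal Z$, $y\mapsto\omega_y$, with the following properties. For each $g$, one has $\omega_{gy}=g\omega_y$ almost everywhere. For each compact $K$, the function $y\mapsto\|\omega_y\|_K$ is in $L^p(Y)$.*

*Proof.* Take a representative $c$ and a real $\beta\in C_c(G)$ of integral one. Set
$$\omega(g_0,g_1,g_2)=\int_{G^3}c(h_0,h_1,h_2)\prod_j\beta(g_j^{-1}h_j)\,dh.$$
The usual prism operator shows that $\omega$ is cohomologous to $c$.

Represent $c$ by a jointly measurable function $c(h;y)$. It lies in $L^p(L^3\times Y)$ for every compact $L$. For almost every $y$, the same formula therefore defines a continuous function $\omega_y$. We have $\|\omega_y\|_K\le C\int_{L^3}|c(h;y)|\,dh$ for $L=K\operatorname{supp}\beta$, which gives the integrability.

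Alternation, the cocycle identity and equivariance under a given $g$ hold almost surely on a countable dense set of arguments. By continuity they hold almost surely for all arguments. ∎

### 2.2 Kernels

Let $H$ be a separable Hilbert space and $\mathcal S_1$ its trace class. A kernel $a(g,h)$ on $G\times G$ is *controlled* if it vanishes unless $g^{-1}h$ lies in some compact set. Let $\mathcal A$ be the $*$-algebra of continuous, invariant, controlled $\mathcal S_1$-valued kernels. This is the convolution algebra $C_c(G;\mathcal S_1)$.

Put $\mathcal A^+=B(H)\oplus\mathcal A$, where $T\in B(H)$ is regarded as $T$ times the Dirac kernel. We use the superscript $+$ in the same way for other algebras of kernels.

A *cycle* is an idempotent $e\in\mathcal A^+$ whose $B(H)$-component $e_0$ is an orthogonal projection. It defines a class
$$[e]-[e_0]\in K_0(C^*_{\max}G\otimes\mathcal K(H))=K_0(C^*_{\max}G).$$
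For a continuous invariant function $F$ on $G^{n+1}$, put $g_0=1$ and
$$\mu_e(F)=\int_{G^n}F(g_0,\dots,g_n)\operatorname{Tr}\big(e(g_0,g_1)\cdots e(g_n,g_0)\big)\,dg_1\cdots dg_n.\tag{2}$$

Such integrals are interpreted by multilinear expansion. A factor from $B(H)$ identifies two adjacent variables, and the term with all factors from $B(H)$ is omitted. Thus (2) is integration against a compactly supported complex measure on $\{1\}\times G^n$.

By unimodularity it does not matter which variable is fixed, so $\mu_e$ is cyclically invariant. Since $e^2=e$, it is unchanged by inserting a variable on which $F$ does not depend. For alternating $b$ of odd degree, these facts give $\mu_e(\delta b)=\mu_e(b)=-\mu_e(b)$. So $\mu_e$ is well defined on even cohomology classes.

## 3. The magnetic completion

Let $\mathcal M$ consist of the bounded Borel maps $a:\mathcal Z\times G\times G\to\mathcal S_1$ that are invariant under the diagonal action and are controlled uniformly in $\xi$. It is a $*$-algebra with
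$$(a\star b)(\xi;g,l)=\int_G a(\xi;g,h)\,b(\xi;h,l)\,e^{i\xi(g,h,l)}\,dh,\qquad a^*(\xi;g,h)=a(\xi;h,g)^*.$$
Let $\pi_\xi(a)$ be the operator on $L^2(G;H)$ with kernel $a(\xi;g,h)e^{i\xi(1,g,h)}$. The cocycle identity makes $\pi_\xi$ a $*$-representation of $\mathcal M^+$. By the Schur test, $\|a\|:=\sup_\xi\|\pi_\xi(a)\|$ is finite.

Replacing the base point $1$ by $o$ conjugates $\pi_\xi$ by a unitary multiplication operator, because
$$\xi(o,g,h)=\xi(1,o,g)+\xi(1,g,h)-\xi(1,o,h).\tag{3}$$

Let $\mathcal J_N$ be the set of $a\in\mathcal M$ such that $\|a(\xi;g,h)\|_{\mathcal S_1}\le C|\xi|_{gK}^N$ for some $C$ and some compact $K$. Since kernels are controlled, $\mathcal J_N$ is a two-sided ideal of $\mathcal M^+$, and $\mathcal J_1^N\subset\mathcal J_N$. Regard $\mathcal A$ as the subspace of kernels independent of $\xi$. Then
$$a\star b-ab\in\mathcal J_1\qquad(a,b\in\mathcal A^+).\tag{4}$$

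Let $U$ range over the neighbourhoods $U(K,\epsilon)=\{\|\xi\|_K<\epsilon\}$ of $0$ in $\mathcal Z$. Define $\mathbf 1_Ua$ and $a\mathbf 1_U$ by multiplying the kernel by $1_U(g^{-1}\xi)$ and $1_U(h^{-1}\xi)$, respectively. In each $\pi_\xi$, the symbol $\mathbf 1_U$ acts as a projection. Note that
$$a-\mathbf 1_Ua\in\mathcal J_N\qquad\text{for all }a\in\mathcal M\text{ and all }N.\tag{5}$$
Set
$$\|a\|_0=\inf_U\|\mathbf 1_Ua\|.$$

This is a $C^*$-seminorm on $\mathcal M$. Indeed, given $a$ and $U$, we have $\mathbf 1_{U'}a=\mathbf 1_{U'}a\mathbf 1_U$ for all small $U'$. This gives submultiplicativity and the formula $\|a\|_0=\inf_U\|\mathbf 1_Ua\mathbf 1_U\|$. Invariance under $*$ and the $C^*$-identity follow. By the Schur test, $\|\cdot\|_0$ vanishes on $\mathcal J_1$.

By (4), $\|\cdot\|_0$ is therefore a $C^*$-seminorm on $\mathcal A$ for ordinary convolution. For $H=\mathbb C$ we have $\|a\|_r\le\|a\|_0\le\|a\|_{L^1}$, the first inequality coming from $\xi=0$. Let $C^*_{\rm mag}G$ be the completion. There are surjections
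$$C^*_{\max}G\to C^*_{\rm mag}G\to C^*_rG.$$
For general $H$, finite matrices over $C_c(G)$ are dense, so the completion of $\mathcal A$ is $C^*_{\rm mag}G\otimes\mathcal K(H)$.

**Proposition 3.**

1. *If $G$ is exact, then $C^*_{\rm mag}G=C^*_rG$.*
2. *If $G$ is discrete and $\rtimes_{\rm ex}$ is an exact correspondence functor, then $\|a\|_0\le\|a\|_{\rm ex}$ on $\mathbb CG$.*
3. *The natural map extends to a homomorphism $C^*_{\rm mag}G\otimes C^*(\mathbb Z^m)\to C^*_{\rm mag}(G\times\mathbb Z^m)$.*

*Proof.* 1. Fix $a\in C_c(G)$ and $\epsilon>0$. An exact group has property A [BCL, DL]. So there are a compact set $L$ and a continuous family of unit vectors $\zeta_g\in L^2(G)$, supported in $gL$, with $|1-\langle\zeta_g,\zeta_h\rangle|<\epsilon$ whenever $a(g,h)\ne0$.

Put $U=U(LL^{-1},\epsilon)$ and $T=\pi_\xi(\mathbf 1_Ua)$. Define an isometry $V:L^2(G)\to L^2(G\times G)$ by $(Vv)(g,x)=v(g)\zeta_g(x)$. Then $V^*(T\otimes1)V$ has kernel $T(g,h)\langle\zeta_g,\zeta_h\rangle$. The range of $V$ is supported where $g\in xL^{-1}$. Hence
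$$\|T\|\le\epsilon\|a\|_{L^1}+\sup_x\|1_{xL^{-1}}\,T\,1_{xL^{-1}}\|.$$

If the compression at $x$ is nonzero, some $o\in xL^{-1}$ satisfies $o^{-1}\xi\in U$. Then $|\xi(o,g,h)|<\epsilon$ for all $g,h\in xL^{-1}$. By (3), the compression has norm at most $\|a\|_r+\epsilon\|a\|_{L^1}$. Thus $\|a\|_0\le\|a\|_r+2\epsilon\|a\|_{L^1}$.

2\. Take $H=\mathbb C$. Let $B$ be the completion of $\mathcal M$ in $\|\cdot\|$, and let $I\subset B$ be the kernel of $\|\cdot\|_0$. Give both the trivial $G$-action. By (4), the point masses $u_g\in\mathcal A$ define a unitary representation of $G$ in $B/I$.

The Fell absorption principle [ABES, Theorem C] says that $g\mapsto g\otimes g$ extends to a homomorphism $\mathbb C\rtimes_{\rm ex}G\to(C^*_{\max}G)\rtimes_{\rm ex}G$, for the trivial action. By functoriality, $b=\sum a(g)u_g\otimes g$ has norm at most $\|a\|_{\rm ex}$ in $(B/I)\rtimes_{\rm ex}G$. By exactness, its distance from $I\rtimes_{\rm ex}G$ is at most $\|a\|_{\rm ex}$.

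The same bound holds for its distance from $I\otimes_{\min} C^*_rG$ in $B\otimes_{\min}C^*_rG$. Therefore
$$\inf_U\|(\mathbf 1_U\otimes1)b\|_{\min}\le\|a\|_{\rm ex}.$$
In the representation $\pi_\xi\otimes\lambda$ on $\ell^2(G;\ell^2G)$, the unitary $v(g)\mapsto\lambda(g)v(g)$ conjugates $(\mathbf 1_U\otimes1)b$ to $\pi_\xi(\mathbf 1_Ua)\otimes1$. The claim follows.

3\. Let $a\in C_c(G)\subset C_c(G\times\mathbb Z^m)$, and take $U=U(K,\epsilon)$ with $K\subset G$. For a cocycle $\xi$ on $G\times\mathbb Z^m$, the operator $\pi_\xi(\mathbf 1_Ua)$ is a direct sum over the cosets of $G$. By (3), each summand is unitarily equivalent to $\pi_{\xi'}(\mathbf 1_Ua)$ for a cocycle $\xi'$ on $G$.

So there is a homomorphism $C^*_{\rm mag}G\to C^*_{\rm mag}(G\times\mathbb Z^m)$. Its image commutes with the multipliers given by $\mathbb Z^m$, and $C^*(\mathbb Z^m)$ is nuclear. ∎

It now suffices to prove Theorem A for $C^*_{\rm mag}G$.

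## 4. The trace estimate

Let $\nu$ be a $G$-invariant Borel probability measure on $\mathcal Z$. For $a\in\mathcal M$ put
$$\tau_\nu(a)=\int_{\mathcal Z}\operatorname{Tr}a(\xi;1,1)\,d\nu,\qquad \|a\|_2^2=\int_{\mathcal Z}\int_G\|a(\xi;g,1)\|_{HS}^2\,dg\,d\nu.$$
Extend $\tau_\nu$ by zero on $B(H)$.

Invariance of $\nu$ and unimodularity give $\iint k(\xi;1,g)\,dg\,d\nu=\iint k(\xi;g,1)\,dg\,d\nu$ for invariant scalar kernels $k$. Hence $\tau_\nu$ is a trace on $\mathcal M^+$, and $\|a^*\|_2=\|a\|_2$.

The column $(a\star b)(\xi;\cdot,1)$ is $\pi_\xi(a)$ applied to $b(\xi;\cdot,1)$. Using also adjoints and Cauchy–Schwarz, we obtain, for $a\in\mathcal M^+$ and $b,b'\in\mathcal M$,
$$\|a\star b\|_2,\ \|b\star a\|_2\le\|a\|\|b\|_2,\qquad|\tau_\nu(b\star b')|\le\|b\|_2\|b'\|_2.\tag{6}$$

Call a polynomial $f(x)=\sum_{n\ge0}f_nx^{n+1}$ *$N$-flat* if $x^N$ divides $f$ and $(x-1)^N$ divides $f-1$. Such polynomials exist for each $N\ge1$. For them, $x^2-x$ divides $f-x$, and $(x^2-x)^N$ divides $f^2-f$. If $e$ is a cycle and $f(e)$ is computed in $\mathcal M^+$, then
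$$\tau_\nu(f(e))=\sum_nf_n\,\mu_e\Big(\int_{\mathcal Z}\exp(iF^n_\xi)\,d\nu(\xi)\Big).\tag{7}$$

**Proposition 4.** *Suppose $[e]-[e_0]=0$ in $K_0(C^*_{\rm mag}G)$. For each $N\ge1$ there are an $N$-flat polynomial $f$, a compact set $K$ and a constant $C$ such that*
$$|\tau_\nu(f(e))|\le C\int_{\mathcal Z}|\xi|_K^{2N}\,d\nu(\xi)$$
*for every invariant probability measure $\nu$.*

*Proof.* **Step 1: an approximate equivalence.** Put $A=C^*_{\rm mag}G\otimes\mathcal K(H)$. After adding the same blocks $1\oplus0$ to $e$ and $e_0$ and enlarging $H$, there is an invertible $u\in B(H)\oplus A$ with $ueu^{-1}=e_0$. Adding these blocks does not change $\mu_e$.

The $B(H)$-component of $u$ commutes with $e_0$. Multiplying by its inverse, we may assume $u\in1+A$. Approximating $u$ and $u^{-1}$ gives $v,w\in1+\mathcal A$ with
$$\|e_0-e_0vewe_0\|_0<\tfrac12,\qquad\|e-ewe_0ve\|_0<\tfrac12.$$

**Step 2: removing the region where the field is large.** From now on all products are taken in $\mathcal M^+$. Choose an $N$-flat polynomial $\tilde f$ and put
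$$P=\tilde f(e),\qquad V=e_0vP,\qquad W=Pwe_0.$$
These elements lie in $e_0+\mathcal M$. By (4), we have $P-e\in\mathcal J_1$ and $P^2-P\in\mathcal J_N$. Also, $e_0-VW$ and $P-WV$ have $\|\cdot\|_0$-norm less than $1/2$. So for small $U$ the elements
$$S=\mathbf 1_U(e_0-VW),\qquad T=\mathbf 1_U(P-WV)$$
satisfy $\|S\|,\|T\|\le1/2$.

Modulo $\mathcal J_N$ we have $VP\equiv V$ and $PW\equiv W$. Together with (5), this shows that the four elements
$$P^2-P,\qquad VW-e_0(1-S),\qquad WV-P(1-T),\qquad SV-VT\tag{8}$$
belong to $\mathcal J_N$. Fix one compact set $K$ that works for all four. Nothing so far depends on $\nu$.

**Step 3: improving the equivalence.** Fix $\nu$ and any $\eta>0$ with $\eta^2\ge\int|\xi|_K^{2N}d\nu$. Write $a\approx b$ if $a-b\in\mathcal M$ and $\|a-b\|_2\le C\eta$, with $C$ independent of $\nu$ and $\eta$. Each element in (8) is $\approx0$.

Choose $m$ with $2^{-m}\le\eta$, and put $R_S=\sum_{j=0}^mS^j$ and $R_T=\sum_{j=0}^mT^j$. Both have norm at most 2. We have $\|S^{m+1}\|_2\le2^{-m}\|S\|_2$, and $\|S\|_2$ is bounded independently of $\nu$. The same holds for $T$. Thus
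$$(1-S)R_S\approx1\approx(1-T)R_T.$$
Telescoping gives $\|S^jV-VT^j\|_2\le j2^{1-j}\|SV-VT\|_2$. Summing over $j$ gives $R_SV\approx VR_T$. Hence $W'=WR_S$ has uniformly bounded norm and satisfies
$$VW'\approx e_0(1-S)R_S\approx e_0,\qquad W'V\approx WVR_T\approx P(1-T)R_T\approx P.$$

**Step 4: taking traces.** Let $q(x)=3x^2-2x^3$. Suppose that $a,b\in e_0+\mathcal M$ have uniformly bounded norms, and that $a\approx b$ and $a^2\approx a$. Then $a_r=a+r(b-a)$ satisfies $a_r^2\approx a_r$ for $0\le r\le1$. The trace property and (6) give
$$\tau_\nu(q(b))-\tau_\nu(q(a))=6\int_0^1\tau_\nu\big((a_r-a_r^2)(b-a)\big)\,dr=O(\eta^2).$$
Applying this twice,
$$\tau_\nu(q(P))=\tau_\nu(q(W'V))+O(\eta^2)=\tau_\nu(q(VW'))+O(\eta^2)=\tau_\nu(e_0)+O(\eta^2).$$
Now $\tau_\nu(e_0)=0$, and $f=q\circ\tilde f$ is $N$-flat. Taking the infimum over $\eta$ finishes the proof. ∎

## 5. The mixed Taylor coefficient

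Let $\omega_j$ be alternating 2-cocycles with values in $L^{p_j}(Y)$, where $\sum_{j=1}^k1/p_j\le1$.

**Proposition 5.** *For every cycle $e$ and every $N$-flat polynomial $f$ with $N>k$,*
$$\sum_nf_n\,\mu_e\Big(\int_Y\prod_{j=1}^kF^n_{\omega_j}\Big)=(-1)^k\frac{(2k)!}{k!}\;\mu_e\Big(\int_Y\omega_1\wedge\dots\wedge\omega_k\Big).$$

This is a version of the generalised Středa formula [PS]. For discrete groups and scalar cocycles it corresponds to Yamashita's computation [Y] of Getzler's Gauss–Manin connection. We give a direct proof that allows our coefficients.

### 5.1 A nilpotent deformation

Take commuting variables $\theta_1,\dots,\theta_k$ with $\theta_j^2=0$. For nonempty $I\subset\{1,\dots,k\}$ put $\theta_I=\prod_{j\in I}\theta_j$ and $1/p_I=\sum_{j\in I}1/p_j$. By Hölder's inequality,
$$\mathcal B=\mathbb C\oplus J,\qquad J=\bigoplus_{I\ne\emptyset}L^{p_I}(Y;\mathbb C)\,\theta_I,$$
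is a commutative Banach $G$-algebra, and $J^{k+1}=0$. Let $\ell:\mathcal B\to\mathbb C$ be the invariant functional that integrates the coefficient of $\theta_1\cdots\theta_k$. Put $\omega=\sum_j\theta_j\omega_j$.

Let $\mathcal A_{\mathcal B}$ be the space of continuous, equivariant, controlled kernels with values in the projective tensor product $\mathcal B\hat\otimes\mathcal S_1$. For $s\in\mathbb R$, give $\mathcal A_{\mathcal B}^+$ the associative product
$$(a\star_sb)(g,l)=\int_Ga(g,h)\,b(h,l)\exp(is\omega(g,h,l))\,dh.$$
Let $p=p_s$ be $f(e)$, computed with $\star_s$. It is polynomial in $s$, and $p_0=e$. The kernel $e\star_se-e$ has coefficients in $J$, and $N>k$. So $p\star_sp=p$.

For continuous equivariant $F:G^{n+1}\to\mathcal B$, put $g_0=1$ and
$$\langle F;a_0,\dots,a_n\rangle=\int_{G^n}(\ell\otimes\operatorname{Tr})\big(F\exp(isF^n_\omega)\,a_0(g_0,g_1)\cdots a_n(g_n,g_0)\big)\,dg_1\cdots dg_n,$$
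with the convention used in (2). Unimodularity and the properties of the flux give two rules.

* The bracket is unchanged by a simultaneous cyclic permutation of the variables and the kernels.
* If $F$ does not depend on $g_j$, that variable can be deleted, with the two adjacent kernels replaced by their $\star_s$-product.

Write $\mu^s(F)=\langle F;p,\dots,p\rangle$.

**Lemma 6.** *If $c$ is an alternating $\mathcal B$-valued cocycle of even degree $n$, then*
$$\frac d{ds}\mu^s(c)=-2i(n+1)\,\mu^s(\omega\wedge c).$$

*Proof.* We omit $\star_s$ from the notation. Since $n$ is even, $c$ is cyclically invariant.

**Step 1: differentiation.** Put $\varphi(a)=\langle c;a,p,\dots,p\rangle$. Expand $0=\langle\delta c;a,p,\dots,p\rangle$. The first two terms are $\varphi(pa)-\varphi(ap)$, and the remaining $n$ terms cancel in pairs. Hence $\varphi(pa)=\varphi(ap)$.

Differentiating $p=pp$ gives $\dot p=\dot pp+p\dot p+iw$, where
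$$w(g,l)=\int_Gp(g,h)\,p(h,l)\,\omega(g,h,l)\exp(is\omega(g,h,l))\,dh.$$
Apply $\varphi$ to this equation, and to the equation multiplied on the right by $p$. We get $\varphi(\dot p)=2\varphi(\dot pp)+i\varphi(w)$ and $\varphi(\dot pp)=-i\varphi(wp)$. Therefore
$$\frac d{ds}\mu^s(c)=i\mu^s(F^n_\omega\,c)+i(n+1)\big(\varphi(w)-2\varphi(wp)\big).\tag{9}$$

**Step 2: points on a circle.** Label variables $g_x$ by points $x$ of an oriented circle, and list them in cyclic order. By the two rules, $\mu^s$ is then defined on equivariant functions of finitely many $g_x$. It is invariant under relabellings that preserve the cyclic order.

For a set $M$ of $n+1$ points, let $c_M$ be $c$ evaluated on the corresponding variables in cyclic order. Write $\omega_{xyz}=\omega(g_x,g_y,g_z)$ and put
$$\phi_M(x,y)=\frac1{n+1}\sum_{o\in M}\mu^s(\omega_{oxy}\,c_M).$$
This is antisymmetric in $x,y$. The cocycle identity for $\omega$ gives
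$$\mu^s(\omega_{xyz}\,c_M)=\phi_M(x,y)+\phi_M(y,z)-\phi_M(x,z).\tag{10}$$

For $x\ne y$, let $d$ be the number of points of $M$ in the open arc from $x$ to $y$. The number $\phi_M(x,y)$ depends only on $d$ and on which of $x,y$ lie in $M$. Denote it by:

* $\gamma_d$, if $x,y\notin M$;
* $\beta_d$, if $x\in M$ and $y\notin M$;
* $\beta'$, if $x\notin M$, $y\in M$ and $d=0$;
* $\alpha$, if $x,y\in M$ and $d=0$ (put $\alpha=0$ if $n=0$).

Antisymmetry gives $\gamma_{n+1-d}=-\gamma_d$.

Averaging the base point of the flux over $M$ gives $\mu^s(F^n_\omega c)=(n+1)\alpha$. Let $m\in M$, let $m'$ be its successor in $M$, and let $x,y$ lie between them in this order. By (10),
$$\varphi(w)=\mu^s(\omega_{mxm'}c_M)=\beta_0+\beta'-\alpha,\qquad\varphi(wp)=\mu^s(\omega_{mxy}c_M)=\gamma_0.$$
So (9) becomes
$$\frac d{ds}\mu^s(c)=-i(n+1)\kappa,\qquad\kappa:=2\gamma_0-\beta_0-\beta'.\tag{11}$$

**Step 3: the cocycle identity for $c$.** Choose distinct points $x_0,z_0,x_1,z_1,\dots,x_{n+1},z_{n+1}$ in cyclic order. Put $M_j=\{z_0,\dots,z_{n+1}\}\setminus\{z_j\}$ and $\psi=\sum_{j=0}^{n+1}(-1)^j\phi_{M_j}$. By (10) and $\delta c=0$, we have $\psi(x,z)=\psi(x,y)+\psi(y,z)$.

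The $n+2$ signs sum to zero, so for $0\le j\le n$,
$$\psi(x_j,z_j)=(-1)^j(\gamma_0-\beta'),\qquad\psi(z_j,x_{j+1})=(-1)^j(\gamma_0-\beta_0).$$
Thus $\psi(x_j,x_{j+1})=(-1)^j\kappa$, and $\psi(x_0,x_d)=\kappa$ for odd $d\le n+1$.

On the other hand, $\phi_{M_j}(x_0,x_d)$ equals $\gamma_{d-1}$ for $j<d$ and $\gamma_d$ for $j\ge d$. Hence $\gamma_{d-1}-\gamma_d=\kappa$ for odd $d$, and
$$\sum_{d=0}^{n+1}(-1)^d\gamma_d=\frac{n+2}2\,\kappa.\tag{12}$$

**Step 4: the exterior product.** Apply $\mu^s$ to (1) and use (10), with $r=a-1$ and $r'=b-2$. This gives
$$\tbinom{n+2}2\mu^s(\omega\wedge c)=\sum_{0\le r\le r'\le n}(-1)^{r+r'}(\beta_r+\gamma_{r'-r}-\beta_{r'}).$$
The coefficient of $\beta_r$ is $\sum_{j=1}^{n-r}(-1)^j-\sum_{j=1}^r(-1)^j$, which is zero because $n$ is even.

What remains is $\sum_{d=0}^{n+1}(n+1-d)(-1)^d\gamma_d$. The quantity $(-1)^d\gamma_d$ is invariant under $d\mapsto n+1-d$. By (12), the sum therefore equals $\frac{n+1}2\cdot\frac{n+2}2\kappa$. So $\kappa=2\mu^s(\omega\wedge c)$, and (11) proves the lemma. ∎

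### 5.2 Proof of Proposition 5

Apply Lemma 6 successively to $1,\omega,\dots,\omega^{\wedge(k-1)}$. Since $\ell(\omega^{\wedge k})=k!\int_Y\omega_1\wedge\dots\wedge\omega_k$, we obtain
$$\frac{d^k}{ds^k}\Big|_{s=0}\mu^s(1)=(-i)^k(2k)!\;\mu_e\Big(\int_Y\omega_1\wedge\dots\wedge\omega_k\Big).$$
Expanding $p=f(e)$ gives instead $\mu^s(1)=\sum_nf_n\,\mu_e\big(\ell(\exp(isF^n_\omega))\big)$. Its $k$-th derivative at zero is
$$i^kk!\sum_nf_n\,\mu_e\Big(\int_Y\prod_jF^n_{\omega_j}\Big).$$
Equating the two expressions proves the proposition. ∎

## 6. Proof of Theorem A

We first prove a statement that involves no manifold.

**Theorem 7.** *Let $e$ be a cycle whose class in $K_0(C^*_{\rm mag}G)$ has finite order. Let $c$ be a moment class whose factors all have degree two. Then $\mu_e(c)=0$.*

*Proof.* Replacing $e$ by a direct sum of copies, we may assume that its class is zero. Represent the factors of $c$ by cocycles $\omega_j$ as in Lemma 2. Choose an integer $N>\max(k,p_1,\dots,p_k)$, and take $f$ and $K$ from Proposition 4.

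For $0<\varepsilon<1$ put $t_j=\varepsilon^{1/p_j}$. Then $t_1\cdots t_k\ge\varepsilon$. For $I\subset\{1,\dots,k\}$, let $\nu_I$ be the law of $\sum_{j\in I}t_j\omega_{j,y}$. It is an invariant probability measure on $\mathcal Z$. Put
$$\Delta(\varepsilon)=\sum_I(-1)^{k-|I|}\tau_{\nu_I}(f(e)).$$

Let $w_j(y)=\|\omega_{j,y}\|_K$. Proposition 4 gives
$$|\Delta(\varepsilon)|\le C\sum_j\int_Y\min(1,t_jw_j)^{2N}.$$
The function $\varepsilon^{-1}\min(1,t_jw_j)^{2N}$ is bounded by the integrable function $w_j^{p_j}$, and tends to zero pointwise. Hence $\Delta(\varepsilon)=o(\varepsilon)$, and $\Delta(\varepsilon)/(t_1\cdots t_k)\to0$.

On the other hand, (7) gives
$$\frac{\Delta(\varepsilon)}{t_1\cdots t_k}=\sum_nf_n\,\mu_e\Big(\int_Y\prod_j\frac{\exp(it_jF^n_{\omega_j})-1}{t_j}\Big).$$
The finitely many measures occurring here have compact support. On these supports the integrand is bounded by $C\prod_j\|\omega_{j,y}\|_{K'}$ for some compact $K'$. This bound is integrable by Hölder's inequality.

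By dominated convergence and Proposition 5, the limit is $(-i)^k\frac{(2k)!}{k!}\mu_e(c)$. So $\mu_e(c)=0$. ∎

*Proof of Theorem A.* Suppose that $\operatorname{Ind}D$ has finite order in $K_*(C^*_{\rm mag}G)$, and that $\langle c,D\rangle\neq0$ for a moment class $c$. We derive a contradiction. By Proposition 3, this suffices.

**Reduction to Dirac operators.** Suppose $D$ has order zero. By Kasparov's index theorem [K2, Theorem 4.2 and Remark 4.4], $[D]$ is the push-forward of a twisted spin$^c$ Dirac class on the sphere bundle $S(T^*X\oplus\mathbb R)$. The graded twisting bundle is obtained by clutching with $\sigma_D$. Its Chern character is $\mathrm{ch}(\sigma_D)$, extended by zero from $T^*X$. The two operators have the same index and the same pairing with $c$. So we may assume that $D$ is a Dirac operator.

**Reduction to factors of degree two.** Let $m=\sum_j(2-d_j)$. Replace $G$ by $G\times\mathbb Z^m$, acting on $Y$ through $G$. Replace $X$ by $X\times\mathbb R^m$, and $D$ by the product Dirac operator.

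Multiply each $c_j$ by $2-d_j$ of the standard generators of $H^1(\mathbb Z^m)$, using each generator once. The new moment class has all factors of degree two. Its pairing with the new operator is $\pm\langle c,D\rangle$.

The new index is the exterior product of $\operatorname{Ind}D$ with a class in $K_m(C^*\mathbb Z^m)$. It has finite order by Proposition 3(3). So we may assume that all $d_j=2$. Then $\dim X$ is even, since the pairing is nonzero.

**The index cycle.** Let $G_1$ be the compact kernel of the action on the twisted spinor bundle $S$. If $X$ is connected, $G/G_1$ is a closed group of isometries of the unitary frame bundle of $S$. By Myers–Steenrod it is a Lie group acting smoothly. For discrete $G$ this is automatic.

Choose an invariant properly supported parametrix of $D$. The Connes–Skandalis construction (see [CM]) gives an idempotent $e_0+R$ on $H=L^2(X;S)$. Here $e_0$ is the projection onto the odd part, and $R$ is an invariant, properly supported smoothing operator. Define $e\in e_0+\mathcal A$ by
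$$(e-e_0)(g,h)=\sqrt\chi\;g^{-1}R\,h\,\sqrt\chi .$$
Since $\int\chi_g\,dg=1$, this is a cycle. It represents $\operatorname{Ind}D$, via the standard embedding $s\mapsto(g\mapsto\sqrt\chi\,gs)$ of the Hilbert module defining the index into $C^*_{\max}G\otimes H$; see [K2, §5].

**The index formula.** For a cocycle $c$ of degree $n=2k$, put
$$\tilde c(x_0,\dots,x_n)=\int_{G^{n+1}} c(g_0,\dots,g_n)\prod_j\chi_{g_j}(x_j)\,dg.$$
For proper cocompact actions of unimodular Lie groups, the higher index theorem of Pflaum, Posthuma and Tang [PPT] (see also [CM, PP]) states that
$$\int_{X^{n+1}}\chi(x_0)\,\tilde c(x_0,\dots,x_n)\operatorname{tr}\big(R(x_0,x_1)\cdots R(x_n,x_0)\big)\,dx=C\,\langle c,D\rangle\tag{13}$$
for alternating $c$. The constant $C\ne0$ depends only on $k$ and $\dim X$.

The left side of (13) is $\mu_e(c)$. Indeed, the terms of (2) containing $e_0$ vanish because $c$ is alternating. The remaining trace is
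$$\int_{X^{n+1}}\prod_j\chi_{g_j}(x_j)\operatorname{tr}\big(R(x_0,x_1)\cdots R(x_n,x_0)\big)\,dx.$$
Inserting $1=\int_G\chi(gx_0)\,dg$ in (2) and translating all variables by $g$ gives the left side of (13).

The formula applies to our group $G$. Neither side changes if each variable of $c$ is averaged over $G_1$, so we may pass to the Lie group $G/G_1$. Both sides depend only on the cohomology class, and continuous and smooth cohomology agree for Lie groups.

Thus $\mu_e(c)\ne0$, contradicting Theorem 7. ∎

## 7. Consequences

### 7.1 Proof of Proposition 1

Consider the moment classes whose factors are represented by continuous cocycles in $L^p(Y)$ for all finite $p$ simultaneously. They are closed under cup products, by passing to $Y\times Y'$. It suffices to place the three types of generators in their span.

For type 1, take $Y$ to be a point.

For type 2, we may assume that $\mathcal H$ is separable. The Gaussian construction [BHV, Appendix A.7] gives a probability measure preserving action on a space $Y$ and an equivariant isometry $\iota:\mathcal H\to L^2(Y)$ whose image consists of centred Gaussian variables. So $\iota$ is bounded into every $L^p(Y)$ with $p<\infty$, and $\langle a\cup b\rangle=\int_Y\iota a\cup\iota b$.

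For type 3, let $Y$ be the closure of the image of $G$ in $\prod O(V_j)$, with Haar measure. Each $\lambda\in V_j^*$ defines an equivariant map $V_j\to C(Y)$ by $v\mapsto(y\mapsto\lambda(y^{-1}v))$. Write $T$ as a sum of products of linear forms, and use
$$T(v_1,\dots,v_k)=\int_YT(y^{-1}v_1,\dots,y^{-1}v_k)\,dy.\qquad∎$$

### 7.2 Proofs of the corollaries

*Proof of Corollary B.* Represent $h$ by a closed spin$^c$ manifold $M$, a graded bundle $E$ and a map $M\to B\Gamma$ [BHS]. Let $D$ be the twisted Dirac operator on the associated $\Gamma$-cover. Then $\operatorname{Ind}D$ is the image of $h$, and $\langle c,D\rangle=\langle c,\mathrm{ch}\,h\rangle$. Theorem A gives the first assertion.

The maximal index of the signature operator is an oriented homotopy invariant [K1]. The Chern character of this operator agrees with $L(M)\cap[M]$ up to a nonzero factor in each degree. Moment classes are homogeneous, so the second assertion follows.

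The third follows because positive scalar curvature forces the maximal index of the spin Dirac operator to vanish [R]. ∎

**Lemma 8.** *Let $\Gamma$ be an orientable $n$-dimensional Poincaré duality group and $\mathcal H$ an orthogonal representation. If the reduced cohomology $\overline H^j(\Gamma;\mathcal H)$ is nonzero, then $H^n(\Gamma;\mathbb R)$ is spanned by $\langle a\cup b\rangle$ for some $a\in H^j(\Gamma;\mathcal H)$ and $b\in H^{n-j}(\Gamma;\mathcal H)$.*

*Proof.* Take a resolution $P_*$ of $\mathbb Z$ by finitely generated projective modules. Then $\mathrm{Hom}_\Gamma(P_*,\mathcal H)$ and $P_*\otimes_\Gamma\mathcal H$ are mutually dual complexes of Hilbert spaces.

Choose a cocycle $a$ outside the closure of the coboundaries. By Hahn–Banach it pairs nontrivially with some homology class $z$. By Poincaré duality, $z=b\cap[\Gamma]$ for some $b$. So $\langle a\cup b\rangle$ is nonzero on $[\Gamma]$. ∎

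*Proof of Corollary C.* In case 1, let $M$ be the manifold. Then $b_3=b_1=0$, so only degree four needs attention. The Euler characteristic of $M$ is $2+b_2>0$. It is also the alternating sum of the $L^2$-Betti numbers, and $b_0^{(2)}=b_4^{(2)}=0$ because $\Gamma$ is infinite [Lü]. Hence $b_2^{(2)}>0$, that is, $\overline H^2(\Gamma;\ell^2\Gamma)\ne0$. Lemma 8 gives $H^4(\Gamma;\mathbb R)\subset\mathcal R^*(\Gamma)$.

In case 2, only degree three needs attention. A finitely generated group without property (T) has a unitary representation with $\overline H^1\ne0$ [S]. Apply Lemma 8 to the underlying real representation.

Products are handled by the Künneth formula, since $\mathcal R^*$ is a ring and is preserved by pull-back. The remaining assertions follow from Corollary B, because the Chern character is a rational isomorphism. ∎

### 7.3 Comparison with Fukumoto's theorem

Suppose that $X$ is connected and $H^1(X;\mathbb R)=0$. Let $L$ be a $G$-line bundle whose invariant Chern form is exact, say $\Omega=d\eta$. We show that $\mathrm{ch}(L)$ comes from $\mathcal R^*(G)$.

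Let $\eta_g$ be the translate of $\eta$ by $g$, and fix $o\in X$. Define functions $\psi_{g,h}$ by
$$d\psi_{g,h}=\eta_h-\eta_g,\qquad\psi_{g,h}(go)+\psi_{g,h}(ho)=0.$$
The function $c(g,h,l)=\psi_{g,h}+\psi_{h,l}+\psi_{l,g}$ is constant on $X$, and defines a continuous invariant alternating 2-cocycle. Using $\int d\chi_g\,dg=0$, one finds
$$\Phi(c)=\iint\psi_{h,l}\,d\chi_h\wedge d\chi_l\,dh\,dl,$$
$$\Omega+\Phi(c)=d\Big(\int\chi_l\,\eta_l\,dl+\iint\psi_{h,l}\,\chi_h\,d\chi_l\,dh\,dl\Big).$$
The form in parentheses is invariant. So $\mathrm{ch}(L)=\Phi(\exp(-c))$ in invariant cohomology, with the exponential truncated above $\dim X$.

By Wang's $L^2$-index formula [W], Fukumoto's pairing of $L$ with $D$ is $\langle\exp(-c),D\rangle$. Hence Theorem A implies his theorem for $C^*_{\max}G$, and for $C^*_rG$ when $G$ is exact.

The argument in [F] lets $U(1)^{\mathbb N}$, with the product topology, act by multiplication on $\ell^\infty/c_0$. This action is not continuous: it is nontrivial, but a dense subgroup acts trivially. The next proposition shows that, granting [OA], the gap cannot be repaired in the reduced case. No other result of this paper depends on [OA].

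**Proposition 9.** *Assume [OA, Theorem 1.1]: there are a finitely generated group $\Gamma_0$, a map $T^2\to B\Gamma_0$ and a class $c\in H^2(\Gamma_0;\mathbb Z)$ such that $\langle c,[T^2]\rangle=1$ and the spin Dirac operator of $T^2$ has index zero in $K_0(C^*_r\Gamma_0)$. Then the reduced form of [F, Theorem A] fails, even for a free action of a discrete group.*

*Proof.* We first enlarge $\Gamma_0$ to a group of type $FP_2$ over which $c$ extends, using a variant of Higman's rope trick. Let $\tilde\Gamma_0$ be the central extension of $\Gamma_0$ by $\langle z\rangle\cong\mathbb Z$ defined by $c$. Write $\tilde\Gamma_0=F/R$ with $F$ free of finite rank.

Form the double $Q=F*_RF'$. Let $q:Q\to\tilde\Gamma_0$ be the quotient map on $F$ and trivial on $F'$. Every countable group embeds in a group of type $FP_2$ [Le], so embed $Q$ in such a group $\Pi$. Let $\tilde\Gamma$ be the HNN extension of $\Pi\times\tilde\Gamma_0$ with
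$$t(x,z^n)t^{-1}=(x,q(x)z^n)\qquad(x\in Q,\ n\in\mathbb Z).$$
Then $z$ is central and of infinite order in $\tilde\Gamma$. Thus $\Gamma=\tilde\Gamma/\langle z\rangle$ contains $\Gamma_0$, and the class of this central extension extends $c$.

The group $\Gamma$ is the quotient of $(\Pi\times F)*\langle t\rangle$ by finitely many relations: $z=1$, and
$$t(x,1)t^{-1}=(x,x),\qquad t(x',1)t^{-1}=(x',1)$$
for the generators $x$ of $F$. Indeed, these imply $(1,r)=1$ for every $r\in R$, since $r=r'$ in $Q$. So $\Gamma$ is of type $FP_2$.

Now start with the spin manifold $T^2\times K3\to B\Gamma$. Take connected sums with copies of $S^1\times S^5$ to make the map surjective on fundamental groups. Since $\Gamma$ is of type $FP_2$, the first homology of the $\Gamma$-cover is a finitely generated $\mathbb Z\Gamma$-module. Finitely many spin surgeries on circles kill it.

We obtain a closed spin manifold $M\to B\Gamma$, bordant to $T^2\times K3$, whose $\Gamma$-cover $X$ is connected and has $H_1(X;\mathbb Z)=0$. By bordism invariance, its Dirac index in $K_0(C^*_r\Gamma)$ is twice that of $T^2$, hence zero.

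The line bundle with Chern class $c$ becomes topologically trivial on $X$. Its pairing with the Dirac operator is $\int_M\hat A(M)\exp(c)=2$. This contradicts the reduced form of [F, Theorem A]. ∎
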